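# A direct proof that equi-integrable limits of smooth maps are strong limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen proved that a limit of smooth maps between compact manifolds with equi-integrable $W^{1,p}$ energy is also a strong $W^{1,p}$ limit of smooth maps. His proofs rely on VMO homotopy and on topological criteria for strong approximability. We give a half-page proof for all $1\le p<\infty$. The approximating maps are given by one explicit formula, and they converge by Vitali's theorem. The same formula proves the theorem in $W^{k,p}$.

## 1. Introduction

Let $M$ be a compact Riemannian manifold, possibly with smooth boundary, and let $N$ be a compact Riemannian manifold isometrically embedded in $\mathbb R^\nu$. As usual, $N$ has no boundary; targets with boundary are covered in §3.1. Let $1\le p<\infty$.

Call a sequence $(f_n)$ in $L^p$ **$p$-equi-integrable** if
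$$
\lim_{t\to\infty}\ \sup_n\int_M(|f_n|-t)_+^p=0 .
$$
For an integer $k\ge1$, let $W^{k,p}(M,N)$ be the set of $u\in W^{k,p}(M,\mathbb R^\nu)$ with $u\in N$ almost everywhere. We consider two subsets of it.

- $H^{k,p}_{\rm St}(M,N)$ is the closure of $C^\infty(M,N)$ in the $W^{k,p}$ norm.
- $H^{k,p}_{\rm Ei}(M,N)$ consists of those $u$ for which there are $u_n\in C^\infty(M,N)$ such that $u_n\to u$ in $L^p$ and $(D^ku_n)$ is $p$-equi-integrable.

The following is the main theorem of [VS].

**Theorem 1.** *For every $1\le p<\infty$,*
$$
H^{1,p}_{\rm St}(M,N)=H^{1,p}_{\rm Ei}(M,N).
$$

### Previous proofs

For $p\ge\dim M$, Theorem 1 follows from the density theorem of Schoen and Uhlenbeck [SU]. For non-integer $p$, it follows from Bethuel's work [B]. The case $p=1$ is due to Hang [H].

Van Schaftingen [VS, Theorem 1.1] settled the remaining integer exponents. He gave three proofs, by localization, by generic triangulations and by generic screening. Each has two stages.

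1. Using the VMO theory of Brezis and Nirenberg [BN], one shows that equi-integrable convergence preserves homotopy classes on generic $p$-dimensional complexes.
2. One then invokes a topological criterion for strong approximability, due to Bethuel [B], Hang and Lin [HL], Isobe (see [VS, §2.3]), or Bousquet, Ponce and Van Schaftingen [BPVS]. The approximating maps are constructed in the proofs of these criteria.

A further proof in [VS], through Jacobians, requires topological assumptions. I know of no simpler proof of the general statement in the literature.

### What is new

Section 2 replaces both stages by formula (1) below. It treats all exponents at once. It uses no skeleta, homotopy theory, VMO or maximal functions, and no approximation theorem for manifold-valued maps.

The later sections record what else the formula gives. Section 3 includes a quantitative estimate and an extension to noncompact targets, neither of which is in [VS]. Section 4 gives a direct proof of the higher-order result [VS, Theorem 3.1], with one argument for both $p=1$ and $p>1$.

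The ingredients are classical. Smoothing followed by nearest point projection goes back to [SU]. Truncating the difference between a sequence and its limit is a standard device in lower semicontinuity, as in Fonseca and Müller [FM]. For cut-offs and projections under a manifold constraint, see [DFMT] and [BM]. In those arguments one adds a small perturbation to the limit map. Here the roles are reversed: we add a small perturbation to the smooth map $u_n$, pulling it towards the limit.

### Facts used

The proof of Theorem 1 uses three textbook facts.

1. **Tubular neighbourhoods.** The nearest point projection onto $N$ is well defined and smooth near $N$.
2. **Linear density.** $C^\infty(M,\mathbb R^\nu)$ is dense in the Banach space $W^{1,p}(M,\mathbb R^\nu)$.
3. **Vitali's theorem.** On a space of finite measure, a $p$-equi-integrable sequence that converges almost everywhere converges in $L^p$.

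Our $p$-equi-integrability is the usual uniform integrability of $(|f_n|^p)$, because
$$
\tfrac12|f|\,\mathbf 1_{\{|f|>2t\}}\le(|f|-t)_+\le |f|\,\mathbf 1_{\{|f|>t\}}.
$$
In particular, it holds for every $L^p$-convergent sequence, and it is preserved under sums and under pointwise domination.

## 2. Proof of Theorem 1

Since $L^p$-convergent sequences are $p$-equi-integrable, $H^{1,p}_{\rm St}\subseteq H^{1,p}_{\rm Ei}$.

Conversely, let $u\in H^{1,p}_{\rm Ei}(M,N)$, and let $(u_n)$ be as in the definition. Choose:

- $\delta>0$ and $\Pi\in C_c^\infty(\mathbb R^\nu,\mathbb R^\nu)$ such that $\Pi(z)$ is the point of $N$ nearest to $z$ whenever $\operatorname{dist}(z,N)\le\delta$;
- $T\in C_c^\infty(\mathbb R^\nu,\mathbb R^\nu)$ with $|T|\le\delta$ everywhere and $T(z)=z$ for $|z|\le\delta/2$;
- unconstrained maps $w_n\in C^\infty(M,\mathbb R^\nu)$ with $w_n\to u$ in $W^{1,p}$.

Passing to a subsequence, we may assume that $u_n\to u$, $w_n\to u$ and $Dw_n\to Du$ almost everywhere. Define
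$$
\boxed{\,v_n=\Pi\bigl(u_n+T(w_n-u_n)\bigr).\,}\tag{1}
$$
Since $u_n$ takes values in $N$ and $|T|\le\delta$, we have $v_n\in C^\infty(M,N)$.

*Equi-integrability.* The maps $\Pi$ and $T$ are Lipschitz, so
$$
|Dv_n|\le C\bigl(|Du_n|+|Dw_n|\bigr),\tag{2}
$$
with $C$ independent of $n$. Hence $(Dv_n)$ is $p$-equi-integrable. So is the uniformly bounded sequence $(v_n)$.

*Pointwise convergence.* For almost every $x$, we have $|w_n(x)-u_n(x)|<\delta/2$ for all large $n$. For each such $n$, this inequality persists near $x$ by continuity, so $v_n=\Pi\circ w_n$ near $x$. Therefore
$$
v_n(x)\to\Pi(u(x))=u(x),\qquad Dv_n(x)\to D\Pi(u(x))\,Du(x).
$$

By Vitali's theorem, $v_n\to u$ in $L^p$ and $(Dv_n)$ converges in $L^p$. Thus $(v_n)$ converges in $W^{1,p}$, and its limit is $u$. Hence $u\in H^{1,p}_{\rm St}(M,N)$. $\blacksquare$

The obstacle to approximating $u$ by $\Pi\circ w_n$ is the small set where $w_n$ is far from $N$. Formula (1) fills that set in using $u_n$, and equi-integrability makes the energy cost of doing so tend to zero.

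## 3. First-order complements

### 3.1. Targets with boundary

*Theorem 1 also holds when the compact manifold $N$ has a smooth boundary.*

*Proof.* Choose a smooth compactly supported vector field on $\mathbb R^\nu$ that is tangent to $N$ and points strictly into $N$ along $\partial N$. Let $\Phi_s$ be its flow. For $s>0$, the set $\Phi_s(N)$ is a compact subset of $N\setminus\partial N$.

Let $u\in H^{1,p}_{\rm Ei}(M,N)$, with $(u_n)$ as in the definition. The proof in §2 applies to $\Phi_s\circ u_n\to\Phi_s\circ u$, because it needs the projection only within distance $\delta$ of $\Phi_s(N)$. So $\Phi_s\circ u\in H^{1,p}_{\rm St}(M,N)$.

As $s\to0$, we have $\|\Phi_s-\mathrm{id}\|_{C^1}\to0$, and hence $\Phi_s\circ u\to u$ in $W^{1,p}$. Since $H^{1,p}_{\rm St}(M,N)$ is closed, it contains $u$. $\blacksquare$

### 3.2. Noncompact targets

*Theorem 1 holds for every smooth embedded submanifold $N\subset\mathbb R^\nu$ without boundary, whether or not it is compact or complete.*

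*Proof.* Take a tubular neighbourhood $U$ of $N$, with retraction $\Pi\colon U\to N$, small enough that $\|D\Pi\|_{\rm op}\le2$ on $U$.

Choose a smooth function $r\colon N\to(0,1]$ with $|Dr|\le1$ and $\overline B(y,r(y))\subset U$ for all $y\in N$. For example, take $r=\sum_ic_i\varphi_i$, where $(\varphi_i)$ is a locally finite partition of unity with compact supports and the constants $c_i>0$ are sufficiently small.

Take $T$ as in §2 with $\delta=1$, and replace (1) by
$$
v_n=\Pi\Bigl(u_n+r(u_n)\,T\Bigl(\frac{w_n-u_n}{r(u_n)}\Bigr)\Bigr)\in C^\infty(M,N).
$$
The map $(s,z)\mapsto sT(z/s)$ has bounded derivative on $(0,\infty)\times\mathbb R^\nu$, so (2) still holds. Also $|v_n-u_n|\le2$, so $(v_n)$ is $p$-equi-integrable.

For almost every $x$ we have $r(u_n(x))\to r(u(x))>0$, so again $v_n=\Pi\circ w_n$ near $x$ for all large $n$. We conclude as in §2. $\blacksquare$

### 3.3. A quantitative version

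Without equi-integrability, the energy that concentrates bounds the distance to smooth maps, with constant $1$.

**Proposition 2.** *Let $M$ and $N$ be as in §1 and let $u\in W^{1,p}(M,N)$. If $u_n\in C^\infty(M,N)$ and $u_n\to u$ in $L^p$, then for every $t\ge0$,*
$$
\inf_{v\in C^\infty(M,N)}\int_M|v-u|^p+|Dv-Du|^p\ \le\ \liminf_{n\to\infty}\int_M(|Du_n|-t)_+^p .
$$

*Proof.* Pass to a subsequence along which the lower limit is a limit. Repeat the construction of §2 with a different $T$: the nearest point projection onto $\overline B(0,\delta)$, convolved with a nonnegative radial mollifier supported in $B(0,\delta/2)$.

This $T$ is smooth, $|T|\le\delta$, and $T(z)=z$ for $|z|\le\delta/2$. Moreover, $DT$ is symmetric with eigenvalues in $[0,1]$. Since
$$
Dv_n=D\Pi\,\bigl[(I-DT)\,Du_n+DT\,Dw_n\bigr],
$$
estimate (2) holds with the constant
$$
L=\sup\{\|D\Pi(z)\|_{\rm op}:\operatorname{dist}(z,N)\le\delta\}.
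$$

As before, $v_n\to u$ in $L^p$ and $Dv_n\to D\Pi(u)Du=D(\Pi\circ u)=Du$ almost everywhere. Put $g=Lt+(L+1)|Du|\in L^p$. By (2),
$$
|Dv_n-Du|\le\min\{|Dv_n-Du|,\,g\}+L|Dw_n-Du|+L(|Du_n|-t)_+ .
$$
The first term on the right tends to $0$ in $L^p$ by dominated convergence, and the second does by the choice of $w_n$. This proves the inequality with an extra factor $L^p$.

At points of $N$, the derivative $D\Pi$ is an orthogonal projection. Hence $\limsup_{\delta\to0}L\le1$, and letting $\delta\to0$ finishes the proof. $\blacksquare$

## 4. Higher-order spaces

Let $M$ and $N$ be as in §1, and let $D^j$ denote the $j$-th covariant derivative.

**Theorem 3** ([VS, Theorem 3.1])**.** *For every integer $k\ge1$ and every $1\le p<\infty$,*
$$
H^{k,p}_{\rm St}(M,N)=H^{k,p}_{\rm Ei}(M,N).
$$

We use formula (1) again. The only additional task is to control the intermediate derivatives. For this we need two classical inequalities, valid for $k\ge2$ and $1\le p<\infty$.

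The first is Ehrling's inequality, a consequence of Rellich's theorem. For every $\varepsilon>0$ there is $C_\varepsilon$ such that all $f\in W^{k,p}(M)$ satisfy
$$
\|f\|_{W^{k-1,p}}\le\varepsilon\|D^kf\|_{L^p}+C_\varepsilon\|f\|_{L^p}.\tag{3}
$$

The second is the one-dimensional Gagliardo–Nirenberg inequality [N]. If $I$ is a line or a closed half-line, $g\in C^k(I)$ has compact support, and $1\le j<k$, then
$$
\int_I|g^{(j)}|^{kp/j}\le C(k,p)\,\Bigl(\sup_I|g|\Bigr)^{(k-j)p/j}\int_I|g^{(k)}|^p.\tag{4}
$$
On a half-line, $g$ need not vanish at the endpoint. That case follows from the case of the line by higher-order reflection.

**Lemma 4.** *Let $k\ge2$. Suppose that $f_n\in C^\infty(M,\mathbb R^d)$, that $(f_n)$ is uniformly bounded and converges in $L^p$, and that $(D^kf_n)$ is $p$-equi-integrable. Then $(D^jf_n)$ converges in $L^{kp/j}$ for $1\le j<k$.*

*Proof.* We may take $d=1$. For any indices $a_n,b_n\to\infty$, the differences $f_{a_n}-f_{b_n}$ satisfy the hypotheses, with limit $0$. By the Cauchy criterion, it therefore suffices to assume that $f_n\to0$ in $L^p$ and to prove that $D^jf_n\to0$ in $L^{kp/j}$ for $1\le j<k$. Since $(D^kf_n)$ is bounded in $L^p$, (3) gives $f_n\to0$ in $W^{k-1,p}$.

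We next localize with a partition of unity and charts. This preserves the hypotheses, because the extra terms in the $k$-th derivative involve only derivatives of order less than $k$, which tend to $0$ in $L^p$. The conclusion transfers back to $M$, because $kp/i\ge kp/j$ for $1\le i\le j$. So we may assume that the $f_n$ are defined on $\Omega$, which is $\mathbb R^m$ or a closed half-space, and are supported in a fixed compact set $K\subset\Omega$.

Fix a unit vector $e$. For $x\in\Omega$, let $\ell_x=(x+\mathbb Re)\cap\Omega$ and
$$
s_n(x):=\sup_{\ell_x}|f_n|\le\int_{\ell_x}|\partial_ef_n|.
$$
By Fubini's theorem,
$$
\int_Ks_n\le\operatorname{diam}(K)\,\|\partial_ef_n\|_{L^1}\to0.
$$
The functions $s_n$ are uniformly bounded, so also $\int_Ks_n^\alpha\to0$, where $\alpha=(k-j)p/j>0$.

Apply (4) on each line parallel to $e$ and integrate over these lines. For every $t>0$, this gives
$$
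\int_\Omega|\partial_e^jf_n|^{kp/j}
\le C\int_Ks_n^\alpha\,|D^kf_n|^p
\le C't^p\int_Ks_n^\alpha+C'\int_K(|D^kf_n|-t)_+^p ,
$$
with $C'$ independent of $n$ and $t$. Letting $n\to\infty$ and then $t\to\infty$ shows that $\partial_e^jf_n\to0$ in $L^{kp/j}$.

By polarization, every partial derivative of order $j$ is a finite linear combination of operators $\partial_e^j$. The lemma follows. $\blacksquare$

*Proof of Theorem 3.* The inclusion $H^{k,p}_{\rm St}\subseteq H^{k,p}_{\rm Ei}$ is again immediate. Let $k\ge2$ and $u\in H^{k,p}_{\rm Ei}(M,N)$, with $(u_n)$ as in the definition.

Since $u$ is bounded, mollification in charts gives uniformly bounded maps $w_n\in C^\infty(M,\mathbb R^\nu)$ with $w_n\to u$ in $W^{k,p}$. Pass to a subsequence so that, almost everywhere, $u_n\to u$ and $D^jw_n\to D^ju$ for $0\le j\le k$. Define $v_n\in C^\infty(M,N)$ by (1), with $\Pi$ and $T$ as in §2.

*Equi-integrability.* Write $v_n=F\circ f_n$, where $f_n=(u_n,w_n)$ and $F(y,z)=\Pi(y+T(z-y))$. The map $F$ and each of its derivatives are bounded. By the chain rule, for $1\le i\le k$, the quantity $|D^iv_n|$ is at most a constant times a sum of products $|D^{j_1}f_n|\cdots|D^{j_r}f_n|$ with $j_1,\dots,j_r\ge1$ and $j_1+\dots+j_r=i$. Young's inequality then gives
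$$
|D^iv_n|^p\le C\Bigl(1+\sum_{j=1}^k|D^jf_n|^{kp/j}\Bigr),\qquad 0\le i\le k .
$$
The term $j=k$ is uniformly integrable by the hypothesis on $u_n$ and the choice of $w_n$. The terms $j<k$ are uniformly integrable by Lemma 4. So each sequence $(D^iv_n)$ is $p$-equi-integrable.

*Pointwise convergence.* For almost every $x$ and all large $n$, we have $v_n=\Pi\circ w_n$ near $x$. Hence $v_n(x)\to u(x)$ and, by the chain rule, $D^iv_n(x)$ converges for each $i\le k$.

By Vitali's theorem, $(v_n)$ converges in $W^{k,p}$, and its limit is $u$. $\blacksquare$
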